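\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Shapes that no smooth incompressible geodesic can reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics for kinetic energy in the space of shapes of fixed volume are potential flows of an ideal fluid with a free boundary. Liu, Pego and Slep\v cev showed that geodesics made of infinitely many droplets come arbitrarily close to any target with nearly optimal action, and they raised the question of which shapes are connected exactly. We prove that for smooth geodesics connectivity fails. In the plane, the shapes reachable from any smooth Jordan domain form a nowhere dense set for the Hausdorff distance between boundaries. In every dimension $d\ge2$, each smooth convex body has nearby targets, diffeomorphic to a ball, that smooth geodesics cannot even approach. For every smooth connected source and every target other than a translate, smooth geodesics ending near the target have action bounded away from the squared Wasserstein distance. The proofs rest on a monotonicity formula that holds for all smooth solutions: kinetic energy crosses the level sets of the velocity potential only upward.
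\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Overview}
In Arnold's picture \cite{Arnold}, an ideal fluid moves along geodesics of a group of volume-preserving diffeomorphisms. Liu, Pego and Slep\v cev \cite{LPS} studied the corresponding geometry for a body of fluid in vacuum, when only its initial and final \emph{shapes} are prescribed. The geodesic equations are then the water wave equations without gravity or surface tension:
\begin{equation}\label{e:euler}
\Delta\phi=0,\quad \D_t\phi+\tfrac12|\nabla\phi|^2+p=0\quad\text{in }\Omega_t,\qquad p=0\quad\text{on }\D\Omega_t,
\end{equation}
where the domain is carried by the flow,
\begin{equation}\label{e:flow}
\Omega_t=X(\Omega_0,t),\qquad \dot X=\nabla\phi(X,t),\qquad X(z,0)=z.
\end{equation}

In this paper a \emph{shape} is a bounded connected open set in $\R^d$, $d\ge2$, with smooth boundary. A \emph{smooth geodesic} is a solution of \eqref{e:euler}--\eqref{e:flow} for $0\le t\le1$ in which $X(\cdot,t)$ is a smooth family of embeddings of $\overline{\Omega_0}$ and $\phi,p$ are smooth up to the boundary, as in \cite[Section~3]{LPS}. We then call $\Omega_1$ \emph{reachable} from $\Omega_0$. Kinetic energy is conserved, so the action is
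\[
\calA=\int_0^1\!\!\int_{\Omega_t}|\nabla\phi|^2\,dx\,dt=\int_{\Omega_t}|\nabla\phi|^2\,dx\qquad\text{for each }t.
\]
We write $d_W$ and $d_\infty$ for the $L^2$ and $L^\infty$ transport distances between characteristic functions of sets of equal volume.

By \cite[Theorem~1.1]{LPS}, any source can be carried to within $d_\infty$-distance $\eps$ of any target, with action at most $d_W^2+\eps$, by an \emph{Euler spray}. This is a weak solution in which the source is first cut into countably many droplets. The same paper singles out as interesting and apparently difficult the problem of determining the critical paths that connect two shapes exactly. It is the free-boundary form of the two-point problem of hydrodynamics \cite[Problem~8]{KMS}.

Our purpose is to show that classical solutions are far more rigid than sprays. The obstacle to proving this is the lack of information about a hypothetical connecting flow. Its initial velocity can be arbitrarily large, and its free surface can be arbitrarily complicated at intermediate times. The endpoints do bound the energy. But the theory of shaped charges \cite{BMPT} suggests that a thin fast jet can dig a deep cavity with very little energy. So we need estimates that go beyond the energy and use no regularity of the moving surface.

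\subsection{Main results}

\emph{Generic planar shapes are not connected.}
Given a simply connected shape $\Omega_0\subset\R^2$, let $\calS$ be the set of all simply connected planar shapes of the same area. Give $\calS$ the Hausdorff distance between boundary curves.

\begin{theorem}\label{t:dense}
For every simply connected shape $\Omega_0\subset\R^2$, the set of shapes reachable from $\Omega_0$ is nowhere dense in $\calS$.
\end{theorem}

Thus the exponential map of the shape space is not onto at any base point, and it misses an open dense set. In particular it misses shapes with analytic boundary. The obstruction is that the free surface cannot roll up into a spiral with many turns around a definite amount of fluid. It derives from an a priori estimate for the two-point problem. Here and below $\phi_0=\phi(\cdot,0)$ is normalized to have mean zero.

\begin{theorem}\label{t:bound}
Let $\Omega_0\subset B_R\subset\R^2$ be a shape. Every smooth geodesic from $\Omega_0$ with $\Omega_1\subset B_R$ satisfies
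\[
\calA\le4R^2|\Omega_0|,\qquad \|\phi_0\|_{L^\infty(\Omega_0)}\le C(\Omega_0,R)\,\calA^{1/20}.
\]
\end{theorem}

Finite energy does not bound a harmonic function up to the boundary. The theorem says that a deep well in the initial potential would throw some fluid out of $B_R$.

\emph{Targets that cannot be approached.}
A thin spiral is invisible to transport distances. The next result gives an obstruction that is stable in $d_\infty$ and holds in all dimensions.

\begin{theorem}\label{t:cavity}
Let $d\ge2$ and let $\Omega_0\subset\R^d$ be a convex shape. There are shapes $\Omega_1$ of the same volume, diffeomorphic to a ball and with $|\Omega_1\triangle\Omega_0|$ as small as desired, for which
\[
\inf\{d_\infty(\Omega',\Omega_1):\ \Omega'\text{ is reachable from }\Omega_0\}>0.
\]
\end{theorem}

\emph{An action gap.}
It is shown in \cite{LPS} that a smooth geodesic other than a translation never minimizes action. That leaves open whether smooth geodesics can form minimizing sequences, as sprays do. They cannot, even if the target is only met approximately.

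\begin{theorem}\label{t:gap}
Let $d\ge2$ and let $\Omega_0\subset\R^d$ be a shape. Let $\Omega_1$ be a bounded measurable set of the same volume that is not, up to a null set, a translate of $\Omega_0$. Then there is $\delta>0$ such that every smooth geodesic from $\Omega_0$ to a shape $\Omega'$ with $d_W(\Omega',\Omega_1)<\delta$ has action
\[
\calA\ge d_W(\Omega_0,\Omega_1)^2+\delta.
\]
\end{theorem}

So for a smooth connected source, breaking the source is unavoidable in every nontrivial instance of \cite[Theorem~1.1]{LPS}.

\emph{The monotonicity formula.}
All four theorems use the identity
\begin{equation}\label{e:mono}
\frac d{dt}\int_{\Omega_t}G(\phi)|\nabla\phi|^2\,dx=\int_{\Omega_t}G'(\phi)\Bigl(\tfrac12|\nabla\phi|^2+p\Bigr)|\nabla\phi|^2\,dx .
\end{equation}
Since $p\ge0$, the energy below each level of $\phi$ decreases, and $\nabla\phi$ is bounded in space-time $L^4$ on each bounded range of levels. The mass and momentum balances localize to level sets in a similar way, with no terms on the free surface. This allows us to use the value of $\phi$ as a coordinate in place of the unknown geometry.

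\subsection{Related work on two-point problems and water waves}
In a fixed domain the exponential map covers a neighborhood of the identity, by Ebin and Marsden \cite{EM}, while Shnirelman \cite{Sh85} showed that shortest paths need not exist in three dimensions. See \cite{KMS,DHM} for the global problem. Twist maps and winding numbers of particles were used to bound lengths in groups of area-preserving maps in \cite{ER,Sh94}, and Section~\ref{s:spiral} borrows this idea.

The initial-value problem for \eqref{e:euler}--\eqref{e:flow} is locally well posed \cite{Lindblad,CS}. Solutions may break down by self-contact \cite{splash} or by collapse of a cavity \cite{LY}; see also the survey \cite{LP}. We are not aware of an earlier example of two diffeomorphic connected shapes of equal volume that no smooth geodesic joins.

The minimum principle for the pressure in potential flow is classical \cite{Bouligand}, and Sideris \cite{Sideris} used positivity of the pressure and the virial identity to show that drops spread. Conservation laws, virial identities and Morawetz inequalities with spatial multipliers appear in \cite{BO,AZ,AIT}. We have not found \eqref{e:mono} in the literature. Section~\ref{s:low} relies on Serre's compensated integrability \cite{Serre}, and our iterations over level sets follow the pattern of De Giorgi \cite{DG}.

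\subsection{Plan}
Section~\ref{s:prelim} collects the weighted balance laws and their first consequences. Theorem~\ref{t:bound} is proved in Section~\ref{s:bound}, and Theorem~\ref{t:dense} in Section~\ref{s:spiral}. In Section~\ref{s:low} we estimate the pressure at low levels of the potential in any dimension. This estimate leads to Theorem~\ref{t:cavity} in Section~\ref{s:cavity} and to Theorem~\ref{t:gap} in Section~\ref{s:gap}. Section~\ref{s:end} records what remains open.

\section{Preliminaries: balance laws weighted by the potential}\label{s:prelim}

Fix a smooth geodesic and write
\[
v=\nabla\phi,\qquad e=\tfrac12|v|^2,\qquad q=e+p=-\D_t\phi,\qquad D_t=\D_t+v\cdot\nabla .
\]
Then $D_t\phi=e-p$ and $D_tv=-\nabla p$. Since $-\Delta p=|\nabla^2\phi|^2$, we have $p\ge0$ and $q\ge e$.

A single integral sign denotes integration over $\Omega_t$, and a double one adds integration in time. Any set written under the sign is intersected with the fluid. We let $\nu$ be the outer unit normal, and $y_\pm=\max(\pm y,0)$.

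\begin{lemma}\label{l:laws}
For a scalar weight $W(\phi,x,t)$ and a vector weight $\Xi(\phi,x)$,
\begin{align}
\frac d{dt}\int W&=\int W_\phi\,(e-p)+W_t+v\cdot\nabla_xW,\label{e:M}\\
\frac d{dt}\int \Xi\cdot v&=\int e\,\Xi_\phi\cdot v+\nabla_x\Xi:v\otimes v+p\dive_x\Xi,\label{e:P}\\
\frac d{dt}\int We&=\int W_\phi\,qe+W_te+q\,v\cdot\nabla_xW.\label{e:E}
\end{align}
\end{lemma}

\begin{proof}
The flow preserves volume, so $\frac d{dt}\int f=\int D_tf$. This gives \eqref{e:M}. For the other two identities, use $p=0$ on $\D\Omega_t$ and $\dive v=0$ to write
\[
-\int\Xi\cdot\nabla p=\int p\,(\Xi_\phi\cdot v+\dive_x\Xi),\qquad
-\int Wv\cdot\nabla p=\int p\,(2eW_\phi+v\cdot\nabla_xW).\qedhere
\]
\end{proof}

The time-integrated identities extend by approximation to the Lipschitz, piecewise smooth weights used below. Corners in the variable $\phi$ cause no ambiguity, since $e=p=0$ almost everywhere on each space-time level set of $\phi$. Taking $W=W(\phi)$ in \eqref{e:E} gives \eqref{e:mono} and the following consequence.

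\begin{corollary}\label{c:mono}
If $G$ is nondecreasing, so is $t\mapsto\int G(\phi)e$. For all $k_1<k_2$,
\begin{equation}\label{e:mor}
\iint_{\{k_1<\phi<k_2\}}e^2\le\iint_{\{k_1<\phi<k_2\}}qe\le\tfrac12(k_2-k_1)\,\calA .
\end{equation}
\end{corollary}

\begin{lemma}\label{l:boundary}
For $z\in\D\Omega_0$,
\begin{equation}\label{e:bead}
\phi(X(z,t),t)=\phi_0(z)+\frac12\int_0^t|\dot X(z,t')|^2\,dt'.
\end{equation}
Hence $\phi\ge\min\phi_0$ at all times, and every $x\in\Omega_0\setminus\Omega_1$ has $\dist(x,\D\Omega_0)^2\le2\osc\phi_0$.
\end{lemma}

\begin{proof}
On the boundary $D_t\phi=e$, which is \eqref{e:bead}. The lower bound follows since $\phi$ is harmonic. If $x\in\Omega_0\setminus\Omega_1$, there is a first time $t$ at which $x=X(z,t)$ for some $z\in\D\Omega_0$. As $\D_t\phi\le0$, we get $\phi_0(x)\ge\phi(x,t)\ge\phi_0(z)+|x-z|^2/(2t)$.
\end{proof}

\begin{lemma}\label{l:confine}
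Let $h_t$ be the support function of $\Omega_t$. Then $h_t\le(1-t)h_0+th_1$. If $\Omega_0,\Omega_1\subset B_R$, then $\Omega_t\subset B_R$ for all $t$ and $\calA\le4R^2|\Omega_0|$.
\end{lemma}

\begin{proof}
For $f(x,t)$ of class $C^2$, differentiating twice along the flow gives
\[
\frac{d^2}{dt^2}\int f=\int \nabla_{x,t}^2f\,[(v,1),(v,1)]+p\,\Delta f,
\]
which is nonnegative if $f$ is convex in $(x,t)$. For a unit vector $\omega$, take $f=(x\cdot\omega-(1-t)h_0(\omega)-th_1(\omega))_+^3$. Then $\int f$ is convex, nonnegative and zero at $t=0,1$, so it vanishes identically. Next, $I(t)=\int|x|^2$ satisfies
\begin{equation}\label{e:virial}
I''=\int4e+2d\,p\ \ge\ 4\int q\ \ge\ 2\calA.
\end{equation}
Thus $\calA/2\le I(0)+I(1)-2I(\frac12)\le2R^2|\Omega_0|$.
\end{proof}

\begin{lemma}\label{l:convex}
Suppose $\Omega_0$ is convex and $\Omega_1\subset\Omega_0+B_\eps$, with $\eps\le1$. Let $\Sigma\subset\Omega_0$ be compact. Then, with $C=C(\Omega_0,\Sigma)$,
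\[
\calA+\iint(1-t)\,q\le C\eps,\qquad |\phi_0|+|\nabla\phi_0|\le C\eps\quad\text{on }\Sigma.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:confine} gives $h_t\le h_0+\eps t$, so $\D_\nu\phi_0\le\eps$ on $\D\Omega_0$. Since $\D_\nu\phi_0$ has mean zero, its $L^1$ norm is at most $C\eps$. The bound on $\Sigma$ follows from the representation of $\phi_0$ by the Neumann function. Also $I'(0)=\int_{\D\Omega_0}|x|^2\D_\nu\phi_0=O(\eps)$, and $I(1)-I(0)=O(\eps)$ because $|\Omega_1\triangle\Omega_0|\le C\eps$. Now use \eqref{e:virial} in $\int_0^1(1-t)I''\,dt=I(1)-I(0)-I'(0)$.
\end{proof}

\section{A bound on the potential of a planar drop}\label{s:bound}

Our goal in this section is to prove Theorem~\ref{t:bound}. Let $d=2$ and $\Omega_0,\Omega_1\subset B_R$. Constants depend only on $\Omega_0$ and $R$. Put
\[
\calA_*=1+4R^2|\Omega_0|,\qquad K=\max(1,-\min\phi_0).
\]
Then $\calA\le\calA_*$ and $\phi\ge-K$. We do not yet have a bound on $K$.

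The argument has two parts. First, fluid at high levels of $\phi$ is almost a closed system, so it can carry little energy without escaping from $B_R$. Second, energy that is concentrated near a point of $\D\Omega_0$ must rise to high levels. The two facts together limit the concentration.

\subsection{Energy at high levels}

\begin{lemma}\label{l:high}
For each integer $m\ge1$ there is $C_m$ such that $\int\phi_+^m\,e\le C_m$ for $0\le t\le\frac12$.
\end{lemma}

\begin{proof}
Let $E_m(t)=\int\phi_+^me$, where $\phi_+^0$ means $\one_{\{\phi>0\}}$, and let $t_m=\frac12+\frac1{m+2}$. Each $E_m$ is nondecreasing, and $E_0\le\calA_*$ on $[0,t_0]=[0,1]$. Suppose $m\ge1$ and $E_{m-1}\le C$ on $[0,t_{m-1}]$. On that interval, \eqref{e:M} and the Sobolev inequality for $\phi_0$ give
\[
\int\phi_+^m\le\int_{\Omega_0}(\phi_0)_+^m+m\int_0^tE_{m-1}\le C,
\]
while \eqref{e:E} gives $m\int_0^t\!\int\phi_+^{m-1}e^2\le E_m(t)$.

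Apply \eqref{e:P} with $\Xi=\phi_+^mx$, and discard the nonnegative pressure term. With $Y(t)=\int_0^tE_m$, the Cauchy--Schwarz inequality yields
\[
2Y(t)\le\Bigl[\int\phi_+^m\,x\cdot v\Bigr]_0^t+mR\int_0^t\!\!\int\phi_+^{m-1}e|v|\le C\sqrt{E_m(t)}=C\sqrt{Y'(t)} .
\]
So $(1/Y)'\le-1/C$ where $Y>0$, and therefore $Y(t)\le C/(t_{m-1}-t)$. Evaluating at the midpoint of $[t_m,t_{m-1}]$ and using monotonicity of $E_m$, we get $E_m(t_m)\le C$. The lemma follows by induction.
\end{proof}

\subsection{Pressure near the initial boundary}
Fix $x_0\in\D\Omega_0$. We estimate the pressure near $x_0$ by comparing it with the pressure in a nearby disc that was initially empty.

\begin{lemma}\label{l:press}
Let $k\ge K$, $0<b\le\calA_*$ and $\lambda=(kb)^{1/3}$. Let $r>0$ be small, depending only on $\Omega_0$, and suppose $\tau=r^2/\lambda\le1$. If $\int_{B(x_0,4r)}e\le b$ for $0\le t\le\tau$, then
\[
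\int_0^\tau\!\!\int_{B(x_0,r)\cap\{\phi<2k\}}q\le C\lambda r^2 .
\]
\end{lemma}

\begin{proof}
Since $b=\lambda^3/k$, $k\ge1$ and $\lambda\le Ck$, we have
\begin{equation}\label{e:lam}
\sqrt b+\frac b\lambda+\sqrt{\frac b{\lambda k}}+\frac{kb}{\lambda^2}\le C\lambda .
\end{equation}
All time integrals in this proof are over $[0,\tau]$. The contribution of $e$ is at most $\tau b\le C\lambda r^2$, so it remains to treat $p$.

For small $r$, the disc $B'=B(x_0+2r\nu,r)$ is disjoint from $\Omega_0$. By rescaling a fixed configuration, choose $\omega_1\ge\one_{B(x_0,r)}$, $\omega\in C_c^\infty(B')$ and $\xi\in C_c^\infty(B(x_0,4r);\R^2)$ with
\[
\dive\xi=\omega_1-\omega^2,\qquad r^{-1}|\xi|+|\nabla\xi|+|\omega|+r|\nabla\omega|\le C .
\]
Let $G(\phi)$ equal $1$ for $\phi\le2k$, vanish for $\phi\ge3k$, and be linear in between. Use \eqref{e:P} with $\Xi=G\xi$. The endpoint terms are at most $Cr^2\sqrt b$, and the term in $\nabla\xi$ is at most $C\tau b$. By \eqref{e:mor},
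\[
\iint|G'|\,e|v||\xi|\le Cr\Bigl(\iint|G'|e^2\Bigr)^{1/2}\Bigl(\frac{\tau b}k\Bigr)^{1/2}\le Cr^2\sqrt{\frac b{\lambda k}} .
\]
Hence \eqref{e:lam} gives $\iint G\omega_1p\le\iint G\omega^2p+C\lambda r^2$.

Now let $M(t)=\int\omega^2$. We have $M(0)=0$ and $M'\le\int|v||\nabla\omega^2|\le Cr^{-1}\sqrt{Mb}$. It follows that $\sqrt M\le Ct\sqrt b/r$, and so
\[
M(\tau)+\iint|v||\nabla\omega^2|\le C\tau^2b/r^2=Cr^2b/\lambda^2 .
\]
The function $\Phi(\phi)=\int_\phi^\infty G$ lies in $[0,4k]$, because $\phi\ge-k$. By \eqref{e:M} with $W=\Phi\omega^2$,
\[
\iint G\omega^2p\le\iint G\omega^2e+4kM(\tau)+4k\iint|v||\nabla\omega^2|\le C\tau b+Cr^2kb/\lambda^2\le C\lambda r^2 .\qedhere
\]
\end{proof}

\subsection{Decay of the local energy}
For $s\ge1$ define
\[
\calE(s)=\sup_{0\le t\le2^{-2s}}\int_{B(x_0,2^{-s})}e,\qquad k(s)=K+s^{1/8}.
\]

\begin{lemma}\label{l:decay}
There is a constant $s_*$ such that, if $s\ge\max(s_*,K)$, $s^{-2}\le b\le\calA_*$ and $\calE(s)\le b$, then
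\[
\calE(4s)\le C\,k(s)^{4/3}\,b^{1/3}\,s^{-1}.
\]
\end{lemma}

\begin{proof}
Write $k=k(s)$ and $\lambda=(kb)^{1/3}$. For $s_*$ large we have $1/s\le\lambda\le s$. Set
\[
\varrho=(|x-x_0|^2+\lambda t)^{1/2},\qquad r_0=2^{-2s},\qquad
\kappa=-k+3k\min\Bigl\{1,\ \frac1s\Bigl(\log_2\frac{r_0}\varrho\Bigr)_+\Bigr\}.
\]
Thus $\kappa=2k$ for $\varrho\le2^{-3s}$ and $\kappa=-k$ for $\varrho\ge r_0$. In between,
\[
|\nabla\kappa|\le\frac{Ck}{s\varrho},\qquad|\D_t\kappa|\le\frac{Ck\lambda}{s\varrho^2}.
\]
Choose $\Psi\in C^1(\R)$ with $\Psi=0$ on $(-\infty,0]$, $\Psi=k$ on $[k,\infty)$ and $0\le\Psi'\le2$. Let $W=\Psi(\phi+\kappa)$. Note that $\Psi'(\phi+\kappa)\ne0$ only where $\phi<2k$. Since
\[
q|v||\nabla\kappa|\le\tfrac12qe+q|\nabla\kappa|^2,\qquad e|\D_t\kappa|\le\tfrac12qe+\tfrac12|\D_t\kappa|^2,
\]
identity \eqref{e:E} gives
\begin{equation}\label{e:up}
\frac d{dt}\int We=\int\Psi'\,\bigl(qe+e\,\D_t\kappa+q\,v\cdot\nabla\kappa\bigr)\ge-\int_{\{\phi<2k\}}\bigl(2q|\nabla\kappa|^2+|\D_t\kappa|^2\bigr).
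\end{equation}

If $t\le2^{-8s}$ and $|x-x_0|\le2^{-4s}$, then $\kappa=2k$ and $W=k$. At the later time $t_*=r_0^2/\lambda\le2^{-2s}$ we have $\kappa\equiv-k$, so $W\le k\one_{\{\phi>k\}}$. Lemma~\ref{l:high} with $m=16$ then bounds $\int We$ at time $t_*$ by $Ck\cdot k^{-16}\le Cks^{-2}$.

The derivatives of $\kappa$ are supported in at most $s+1$ shells $\{r/2<\varrho\le r\}$ with $r\le r_0$. Each shell lies in $B(x_0,r)\times[0,r^2/\lambda]$, where Lemma~\ref{l:press} applies because $\calE(s)\le b$. So each shell contributes at most
\[
\frac{Ck^2}{s^2r^2}\,\lambda r^2+\frac{Ck^2\lambda^2}{s^2r^4}\,\frac{r^4}\lambda\le\frac{Ck^2\lambda}{s^2}
\]
to the time integral of the last term in \eqref{e:up}. Integrating from $t$ to $t_*$ and dividing by $k$, we find $\calE(4s)\le Cs^{-2}+Ck\lambda/s\le Ck\lambda/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
The bound on $\calA$ is in Lemma~\ref{l:confine}. Apply Lemma~\ref{l:decay} at $s$ with $b=\calA_*$, and then at $4s$ with $b=\min(\calA_*,Ck(s)^{4/3}/s)$. The result is
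\begin{equation}\label{e:decay}
\calE(s)\le Ck(s)^{16/9}s^{-4/3}\qquad\text{for }s\ge s_0:=16\max(s_*,K).
\end{equation}

Let $f(s)=\phi_0(x_0-2^{-s-1}\nu)$. For small $\delta$, the mean value inequality bounds $\delta^2|\nabla\phi_0(x_0-\delta\nu)|^2$ by a constant times the energy in $B(x_0-\delta\nu,\delta/2)$. Any point lies in these discs only for $\delta$ in an interval of ratio at most $3$. Integrating against $d\delta/\delta$ and using the Cauchy--Schwarz inequality, we obtain, after enlarging $s_*$,
\[
|f(s')-f(s)|\le C\sqrt{(s'-s)\,\calE(s)}\qquad\text{for }s_*\le s\le s'.
\]
Also $|f(s_*)|\le C\sqrt\calA$, by the Poincar\'e inequality and interior estimates. Use $\calE\le\calA$ on $[s_*,s]$, and \eqref{e:decay} on each interval $[2^is,2^{i+1}s]$, $i\ge0$. For every $s\ge s_0$ this gives
\[
|\phi_0(x_0)|\le C\sqrt{s\calA}+C\bigl(K^{8/9}s^{-1/6}+s^{-1/18}\bigr).
\]
The extrema of $\phi_0$ occur on $\D\Omega_0$. Taking $s=s_0$ yields $K\le C(1+K^{8/9})$, so $K\le C$ and $s_0\le C$. Taking $s=\max(s_0,\calA^{-9/10})$ now gives $\|\phi_0\|_{L^\infty}\le C\calA^{1/20}$.
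\end{proof}

\section{Spirals and nowhere density}\label{s:spiral}

We next turn the bound on $\phi_0$ into a geometric restriction on the target. Identify $\R^2$ with the complex plane.

\begin{proposition}\label{p:twist}
Let $\Omega_0\subset B_R$ be a simply connected planar shape, and let $\Omega_1\subset B_R$ be reachable from it. Let $y\in\Omega_1$ and $a=\dist(y,\D\Omega_1)$. Then there are a point $Z\in\D\Omega_1$ with $|Z-y|\le2a$, and a continuous branch $\Theta$ of $\arg(x-Z)$ on $\Omega_1$, such that
\[
\int_{\Omega_1}|\Theta|^{1/4}\,dx\le\frac{C(\Omega_0,R)}a .
\]
\end{proposition}

\begin{proof}
1. We first find a boundary particle of bounded action. By Theorem~\ref{t:bound} and Lemma~\ref{l:boundary}, $\phi\ge-K$ with $K\le C$. By \eqref{e:M}, $\frac d{dt}\int\phi\le\calA/2$. So $\phi_1+K$, where $\phi_1=\phi(\cdot,1)$, is a nonnegative harmonic function whose integral is at most $C$.

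Let $z_*\in\D\Omega_1$ be a point nearest to $y$. For some $r\in(a/2,a)$, the integral of $|\nabla\phi_1|^2$ over $\Omega_1\cap\D B(z_*,r)$ is at most $2\calA/a$. The integral of $|\nabla\phi_1|$ over this set is then at most $C$. The circle $\D B(z_*,r)$ meets the segment $[z_*,y]$ at a point $y_r$ with $B(y_r,r)\subset\Omega_1$, and the mean value property gives $\phi_1(y_r)+K\le Ca^{-2}$. The circle also meets $\D\Omega_1$, which is a connected curve through $z_*$ surrounding $y$. Follow the circle from $y_r$ to the first point $Z\in\D\Omega_1$. Then $|Z-y|\le2a$ and $\phi_1(Z)+K\le Ca^{-2}$. By \eqref{e:bead}, the boundary particle $Z(t)$ that ends at $Z$ satisfies
\[
\int_0^1|\dot Z|^2\,dt\le Ca^{-2}.
\]

2. Since $\Omega_0\times[0,1]$ is simply connected, $\arg(X(z,t)-Z(t))$ has a continuous branch $\theta(z,t)$ there. Any two points of $\Omega_0$ are joined in $\Omega_0$ by a polygonal path with a bounded number of sides, and $\theta(\cdot,0)$ changes by less than $\pi$ along each side. So we may arrange that $|\theta(\cdot,0)|\le C$. Put
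\[
\rho=|X-Z|,\qquad\ell=1+\log\frac{2R}\rho\ge1,\qquad V(z)=\int_0^1\frac{|\dot X-\dot Z|}{\rho\,\ell^{3/4}}\,dt .
\]
The function $|x|^{-1}(1+\log(2R/|x|))^{-3/4}$ belongs to $L^2(B_{2R})$, and the flow preserves area. Hence
\[
\int_{\Omega_0}V\le C\Bigl(\sqrt\calA+\int_0^1|\dot Z|\,dt\Bigr)\le\frac Ca .
\]
Both $|\D_t\ell|$ and $|\D_t\theta|$ are at most $|\dot X-\dot Z|/\rho$. Therefore $\ell(z,t)^{1/4}\le\ell(z,0)^{1/4}+V(z)$, and
\[
|\theta(z,1)-\theta(z,0)|\le V(z)\sup_t\ell(z,t)^{3/4}\le\bigl(\ell(z,0)^{1/4}+V(z)\bigr)^4 .
\]
Take fourth roots, integrate over $\Omega_0$, and set $\Theta(X(z,1))=\theta(z,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Let $\Omega\in\calS$. We find, arbitrarily near $\Omega$, an open subset of $\calS$ that contains no reachable shape. Fix $R$ so that $B_R$ contains $\Omega_0$ and the unit neighborhood of $\Omega$. Take $z_*\in\D\Omega$, and any $r>0$ so small that $B(z_*-2r\nu,2r)\subset\Omega$. Put
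\[
a=r/20,\qquad y=z_*-a\nu,\qquad y'=z_*-2r\nu.
\]
Let $\sigma$ be smooth, with $\sigma=1$ on $[0,r/2]$ and $\sigma=0$ on $[r,\infty)$. For a positive integer $N$ define
\[
T_N(x)=z_*+(x-z_*)\exp\bigl(2\pi iN\sigma(|x-z_*|)\bigr).
\]
This diffeomorphism preserves area and is the identity outside the annulus $r/2\le|x-z_*|\le r$. So $\Omega^N=T_N(\Omega)$ belongs to $\calS$ and is within distance $2r$ of $\Omega$. It contains the compact set
\[
\Sigma=T_N([y,y'])\cup\overline{B(y,a/2)}\cup\overline{B(y',a/2)} .
\]

Suppose $\Omega'\in\calS$ is within a small distance $\delta$ of $\Omega^N$. The complement of the closed $\delta$-neighborhood of $\D\Omega^N$ has two components, and neither meets $\D\Omega'$. The unbounded one lies outside $\Omega'$. The bounded one then lies inside $\Omega'$, since the areas agree. Thus for small $\delta$ we have $\Sigma\subset\Omega'\subset B_R$ and $a/2\le\dist(y,\D\Omega')\le2a$.

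If $\Omega'$ is reachable, take $Z$ and $\Theta$ from Proposition~\ref{p:twist}. Then $|Z-z_*|\le5a=r/4$. The part of the curve $T_N([y,y'])$ inside $B(z_*,r/2)$ is a straight segment, along which $\Theta$ changes by less than $\pi$. Along the rest, $\arg(x-z_*)$ changes by $\pm2\pi N$, while $(x-Z)/(x-z_*)$ has positive real part. Hence $|\Theta(y)-\Theta(y')|\ge2\pi(N-1)$. On each of the two discs in $\Sigma$, the oscillation of $\Theta$ is less than $\pi$. So $|\Theta|\ge\pi(N-2)$ on one of them, and the proposition gives
\[
a^2(N-2)^{1/4}\le C(\Omega_0,R)/a .
\]
Choose $N$ so large that this fails. Then a neighborhood of $\Omega^N$ contains no reachable shape.
\end{proof}

\section{Pressure at low levels of the potential}\label{s:low}

In the rest of the paper the dimension is arbitrary, and we have no pointwise bound on $\phi$. Instead we show that low levels carry little energy and pressure.

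We use the following case of Serre's inequality \cite[Theorem~2.3]{Serre}. Let $A$ be a bounded, compactly supported field of positive semidefinite symmetric matrices of size $d+1$ on $\R^{d+1}$, whose row divergence is a finite measure. Then
\begin{equation}\label{e:serre}
\int_{\R^{d+1}}(\det A)^{1/d}\le C_d\,\|\Div A\|^{1+1/d},
\end{equation}
where $\|\cdot\|$ denotes total variation.

\begin{lemma}\label{l:serre}
Let $0\le W(\phi,x)\le1$ be a Lipschitz weight. On a time interval $[0,T]$, put
\begin{align*}
M&=\int_{\Omega_0}W+\iint|W_\phi|\,q+|v||\nabla_xW|,\\
\Pi&=\sup_t\int W|v|+\iint|W_\phi|\,e|v|+q|\nabla_xW| .
\end{align*}
Then $\sup_t\int W\le M$ and $\iint W^{1+1/d}p\le C_d\,M^{1/d}\,\Pi$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:M}. For the second, let
\[
A=W\begin{pmatrix}1&v^{T}\\ v&v\otimes v+pI\end{pmatrix}
\]
in the fluid for $0<t<T$, and $A=0$ elsewhere. Then $(\det A)^{1/d}=W^{1+1/d}p$. In the fluid, the time and space components of $\Div A$ are
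\[
W_\phi(e-p)+v\cdot\nabla_xW\qquad\text{and}\qquad W_\phi\,e\,v+(v\otimes v+pI)\nabla_xW .
\]
The free surface contributes nothing, because it moves with the fluid and $p=0$ on it. Including the terms at $t=0$ and $t=T$, these components have total variation at most $2M$ and $2\Pi$. Apply \eqref{e:serre} after the change of variable $t\mapsto\mu t$, with $A$ transformed by congruence. This gives $\iint W^{1+1/d}p\le C\mu^{-1/d}(\mu M+\Pi)^{1+1/d}$ for every $\mu>0$. Now optimize in $\mu$.
\end{proof}

\begin{proposition}\label{p:low}
Let $n=\max(d,3)$ and suppose $\calA\le\calA_*$. With $C=C(\Omega_0,\calA_*)$,
\[
S(k):=\iint_{\{\phi<-k\}}q\le C\,\calA^{\frac n{n-2}}\,k^{-\frac{n+2}{n-2}}\qquad\text{for all }k>0 .
\]
\end{proposition}

\begin{proof}
Assume $\calA>0$, and let $m=m(k)=(\calA/k^2)^{n/(n-2)}$. The claim is that $S(k)\le Ckm$. The Sobolev inequality bounds the $L^{2n/(n-2)}$ norm of $\phi_0$ by $C\sqrt\calA$. Hence
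\[
|\{\phi_0<-k\}|\le Cm,\qquad\int_{\Omega_0}(\phi_0+2k)_-\le Ckm .
\]
Let $W(\phi)$ equal $1$ for $\phi\le-2k$, vanish for $\phi\ge-k$, and be linear in between. In Lemma~\ref{l:serre} we then have $M\le Cm+S(k)/k$. By \eqref{e:mor} and the Cauchy--Schwarz inequality, $\Pi\le C\sqrt{M\calA}$. Also, \eqref{e:M} with the weight $(\phi+2k)_-$ gives
\[
\iint_{\{\phi<-2k\}}e\le\int_{\Omega_0}(\phi_0+2k)_-+\iint_{\{\phi<-2k\}}p .
\]
Therefore $S(2k)\le Ckm+C\sqrt\calA\,M^{1/2+1/d}$. For $d\ge3$ this implies
\begin{equation}\label{e:rec}
S(2k)\le Ckm+C\sqrt\calA\,\bigl(m+S(k)/k\bigr)^{1/2+1/n}.
\end{equation}

Inequality \eqref{e:rec} holds for $d=2$ as well. Indeed, Lemma~\ref{l:serre} with $W=1$ shows that $S\le C\sqrt\calA$. If $k\le\sqrt\calA$, this is at most $Ckm$. If $k\ge\sqrt\calA$, then $M\le C$, so $M\le CM^{5/6}$.

The number $\Lambda=\sup_kS(k)/(km(k))$ is finite, since $S$ is bounded and vanishes for large $k$. As $\sqrt\calA\,m^{1/2+1/n}=km$, inequality \eqref{e:rec} yields $\Lambda\le C+C(1+\Lambda)^{1/2+1/n}$. The exponent is less than $1$, so $\Lambda\le C$.
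\end{proof}

\section{Cavities near convex shapes}\label{s:cavity}

Throughout this section $\Omega_0$ is convex and $\Omega_1\subset\Omega_0+B_\eps$ is reachable from it. The volume constraint leaves room for a cavity of radius $c\,\eps^{1/d}$, and opening such a cavity requires action at least of order $\eps^{1+2/d}$. The total energy may be as large as $C\eps$. We show that too little of it arrives in the interior at the relevant levels.

\subsection{An interior energy estimate}

\begin{proposition}\label{p:interior}
Let $d\ge3$ and $\alpha_*=1+\frac2d+\frac1{4d^2}$. For each compact $\Sigma\subset\Omega_0$ there is $C=C(\Omega_0,\Sigma)$ such that, for $\eps\le1$ and $0\le t<1$,
\[
\int_{\Sigma\cap\{\phi<\eps^{1/(2d)}\}}e\le C\min\Bigl\{\eps,\ \Bigl(\frac\eps{1-t}\Bigr)^{\alpha_*}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Fix $T<1$ and work on $[0,T]$. Put $P=\eps/(1-T)$, $h=P^{1/(2d)}$ and $\eta=1/(2d^2)$. By Lemma~\ref{l:convex},
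\begin{equation}\label{e:start}
\calA+\iint q\le CP,\qquad|\phi_0|+|\nabla\phi_0|\le CP\quad\text{on compact subsets of }\Omega_0 .
\end{equation}
Let $(H_\alpha)$ be the following statement. For every compact $\Sigma\subset\Omega_0$ and every $L\ge1$, there are $C,P_0>0$ depending only on $\Omega_0,\Sigma,L$ such that, if $P\le P_0$ and $P\le k\le Lh$, then
\begin{align}
\sup_t\int_{\Sigma\cap\{\phi<Lh\}}e+\frac1k\iint_{\Sigma\cap\{|\phi|<k\}}qe&\le CP^\alpha,\label{e:H1}\\
k\iint_{\Sigma\cap\{k\le|\phi|\le2k\}}q&\le CP^\alpha.\label{e:H2}
\end{align}
Statement $(H_1)$ follows from \eqref{e:start} and \eqref{e:mor}. We show that $(H_\alpha)$ implies $(H_{\alpha+\eta/2})$ whenever $1\le\alpha\le1+2/d$. After finitely many steps we reach $(H_{\alpha_*})$. The proposition then follows by taking $T=t$, since $h\ge\eps^{1/(2d)}$; when $P\ge P_0$ the bound $\calA\le C\eps$ suffices.

So assume $(H_\alpha)$, and note that $\alpha\le5/3$. Choose $\zeta\in C_c^\infty(\Omega_0;[0,1])$ with $\zeta=1$ on $\Sigma$.

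1. \emph{Estimate \eqref{e:H2} holds with exponent $\alpha+\eta$.} Let $k_0=P^{\alpha/2-1/12}$. For $k\le k_0$, \eqref{e:start} gives $k\iint q\le CP^{1+\alpha/2-1/12}\le CP^{\alpha+1/12}$.

Now let $k_0\le k\le Lh$. By \eqref{e:H1}, the contribution of $e$ to \eqref{e:H2} is at most $ChP^\alpha$. For the contribution of $p$, use Lemma~\ref{l:serre} with $W=\zeta^2G(\phi)$. Here $0\le G\le1$, $G=1$ for $k\le|\phi|\le2k$, $G$ is supported in $k/2<|\phi|<4k$, and $|G'|\le C/k$. Since $P/k_0\to0$ as $P\to0$, we have $W=0$ at $t=0$ by \eqref{e:start}. Apply $(H_\alpha)$ on $\supp\zeta$ with $4L$ in place of $L$. On the support of $W$ it gives
\[
\int e\le CP^\alpha,\qquad\iint q\le CP^\alpha/k,\qquad\iint e^2\le CkP^\alpha .
\]
Also $\iint|v||\nabla_xW|\le C(\iint W)^{1/2}P^{\alpha/2}\le C\sqrt{MP^\alpha}$. It follows that $M\le CP^\alpha/k^2+C\sqrt{MP^\alpha}$, and hence
\[
M\le CP^\alpha/k^2\le CP^{1/6}.
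\]
By the Cauchy--Schwarz inequality, each term of $\Pi$ is at most $CP^\alpha/k$. Thus $k\iint W^{1+1/d}p\le CP^{\alpha+1/(6d)}$. The three gains $\frac1{12}$, $\frac1{2d}$ and $\frac1{6d}$ are all at least $\eta$, which proves the claim.

2. \emph{Lower levels.} For $k\ge h$, Proposition~\ref{p:low} gives
\begin{equation}\label{e:deep}
kS(k)\le CP^{\frac d{d-2}}k^{-\frac4{d-2}}=CP^{1+\frac2d+\frac2{d(d-2)}}\Bigl(\frac hk\Bigr)^{\frac4{d-2}}\le CP^{\alpha+\eta}\Bigl(\frac hk\Bigr)^{\frac4{d-2}} .
\end{equation}

3. \emph{Estimate \eqref{e:H1} holds with exponent $\alpha+\eta/2$.} Define
\[
\Gamma(\phi)=\int_{\min(\phi,2Lh)}^{2Lh}\frac{dy}{P+|y|}.
\]
Then $\Gamma\le C\log(1/P)+\log(1+|\phi|)$. Moreover $\Gamma\ge1/3$ for $\phi\le Lh$, and $-\Gamma'\ge1/(2k)$ for $|\phi|<k$ when $P\le k\le Lh$. Use \eqref{e:E} with $W=\zeta^2\Gamma$, together with
\[
2\zeta\Gamma|v||\nabla\zeta|\le\tfrac12\zeta^2|\Gamma'|e+4\Gamma^2|\nabla\zeta|^2/|\Gamma'|\qquad\text{on }\{\phi<2Lh\}.
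\]
We obtain
\[
\sup_t\int\zeta^2\Gamma e+\iint\zeta^2|\Gamma'|\,qe\le C\int_{\Omega_0}\zeta^2\Gamma e+C\iint_{\{\phi<2Lh\}}|\nabla\zeta|^2\,\Gamma^2\,(P+|\phi|)\,q .
\]
By \eqref{e:start}, the initial term and the levels $|\phi|\le P$ contribute at most $CP^2\log^2(1/P)$. The range $P\le|\phi|\le2Lh$ consists of $O(\log(1/P))$ dyadic pieces, to which Step~1 applies on $\supp\zeta$. The dyadic pieces of $\{\phi<-h\}$ are summed by means of \eqref{e:deep}. Since $\alpha+\eta<2$, the right side is at most $CP^{\alpha+\eta}\log^3(1/P)\le CP^{\alpha+\eta/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cavity}}

\begin{proposition}\label{p:nocavity}
Let $d\ge2$ and $x_0\in\Omega_0$. There are $\gamma>1/d$ and $\eps_0>0$ such that, for $\eps\le\eps_0$, every reachable $\Omega_1\subset\Omega_0+B_\eps$ meets $B(x_0,\eps^\gamma)$.
\end{proposition}

\begin{proof}
If $d=2$, Lemma~\ref{l:convex} and Theorem~\ref{t:bound} give $\osc\phi_0\le C\eps^{1/20}$. By Lemma~\ref{l:boundary}, $x_0\in\Omega_1$ for small $\eps$.

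Let $d\ge3$. Fix a closed ball $\Sigma\subset\Omega_0$ centered at $x_0$, and suppose $\Omega_1$ misses $B(x_0,2a)\subset\Sigma$. Follow each particle from $B(x_0,a)$ until it first leaves $B(x_0,2a)$ or its potential reaches $\eps^{1/(2d)}$. One of these must happen by time $1$. Let $A_1$ and $A_2$ be the corresponding sets of initial points. Up to the stopping time, Proposition~\ref{p:interior} controls the energy of these particles.

Each particle in $A_1$ travels a distance at least $a$. Since $\alpha_*<2$,
\[
a|A_1|\le C|A_1|^{1/2}\int_0^1\Bigl(\frac\eps{1-t}\Bigr)^{\alpha_*/2}dt,\qquad\text{so}\qquad|A_1|\le C\eps^{\alpha_*}a^{-2}.
\]
For each particle in $A_2$, the potential starts at size $O(\eps)$ and satisfies $D_t\phi\le e$. Thus, for small $\eps$,
\[
\tfrac12\eps^{1/(2d)}|A_2|\le C\int_0^1\min\Bigl\{\eps,\Bigl(\frac\eps{1-t}\Bigr)^{\alpha_*}\Bigr\}dt\le C\eps^{2-1/\alpha_*}.
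\]
So $|A_2|\le C\eps^{\alpha'}$, where $\alpha'=2-\frac1{\alpha_*}-\frac1{2d}>1+\frac2{d+2}-\frac1{2d}>1$. From $|B_a|\le|A_1|+|A_2|$ we conclude that $a\le C\eps^{\gamma'}$, with $\gamma'=\min\{\alpha_*/(d+2),\alpha'/d\}>1/d$. Any $\gamma\in(1/d,\gamma')$ has the stated property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cavity}]
Fix $x_0\in\Omega_0$ and a small $a>0$. Remove from $\Omega_0$ the closed ball of radius $2a$ about $x_0$, together with a thin straight tube that joins it to the boundary. Round the corners, so that the total volume removed is at most $Ca^d$. Then dilate about $x_0$ to restore the volume. The resulting shape $\Omega_1$ is diffeomorphic to a ball, misses $B(x_0,2a)$, and lies in $\Omega_0+B_{Ca^d}$. In particular $|\Omega_1\triangle\Omega_0|\le Ca^d$.

If a shape $\Omega'$ has $d_\infty(\Omega',\Omega_1)<a^d$, it lies in the closed $a^d$-neighborhood of $\Omega_1$. So it misses $B(x_0,a)$ and lies in $\Omega_0+B_\eps$ with $\eps=C'a^d$. For small $a$ we have $\eps^\gamma<a$, and Proposition~\ref{p:nocavity} shows that $\Omega'$ is not reachable.
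\end{proof}

\section{The action gap}\label{s:gap}

We now prove Theorem~\ref{t:gap}. Suppose it fails. Then there are smooth geodesics $(X_j,\phi_j,p_j)$ from $\Omega_0$, with domains $\Omega^j_t$, such that
\[
d_W(\Omega^j_1,\Omega_1)\to0,\qquad\limsup_j\calA_j\le d_W(\Omega_0,\Omega_1)^2 .
\]
We show that these flows must jump almost instantly from a harmonic velocity to the velocity of optimal transport. Then we show that the energy needed for this jump cannot enter the interior of $\Omega_0$. The index $j$ is dropped where convenient.

\subsection{The limiting velocity}
Let $\nabla\psi$ be the optimal map from $\Omega_0$ to $\Omega_1$ \cite{Brenier}. The convex function $\psi$ is Lipschitz on $\Omega_0$. Extend $\beta=\psi-\frac12|x|^2$ from $\Omega_0$ to a Lipschitz function on $\R^d$ that is constant outside a ball.

The absolutely continuous part of $\nabla^2\psi$ has determinant $1$ almost everywhere in $\Omega_0$ \cite[Theorem~4.4]{McCann}. By the inequality of arithmetic and geometric means, $\Delta\beta\ge0$ in $\Omega_0$. Moreover $\Delta\beta\equiv0$ would force $\nabla^2\psi\equiv I$, and $\Omega_1$ would be a translate of $\Omega_0$. So $\beta$ is subharmonic and not harmonic in $\Omega_0$.

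The plans induced by $X_j(\cdot,1)$ have cost at most $\calA_j$. Each weak limit of them is therefore optimal, and equals the plan induced by $\nabla\psi$. Hence $X_j(\cdot,1)\to\nabla\psi$ in measure, and also in $L^2(\Omega_0)$ since the costs converge. Because
\[
\int_0^1\|\dot X_j-(X_j(\cdot,1)-\id)\|_{L^2}^2\,dt=\calA_j-\|X_j(\cdot,1)-\id\|_{L^2}^2\to0,
\]
we can choose times $t_j\to0$ with $\dot X_j(\cdot,t_j)\to\nabla\beta$ in $L^2(\Omega_0)$. The maps $X_j(\cdot,t_j)$ preserve volume and converge to the identity in $L^2$. It follows that
\begin{equation}\label{e:strong}
|\Omega^j_{t_j}\triangle\Omega_0|\to0,\qquad\int_{\Omega^j_{t_j}}|v_j(\cdot,t_j)-\nabla\beta|^2\to0 .
\end{equation}
Passing to a subsequence, the initial potentials $\phi_{j,0}$ converge to a harmonic function $\chi$ weakly in $H^1(\Omega_0)$, strongly in $L^2(\D\Omega_0)$, and smoothly on compact subsets of $\Omega_0$.

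\subsection{The limiting potential}
Convergence of the velocities does not at once give convergence of the potentials, since thin slits may have formed. The next lemma excludes jumps across them.

\begin{lemma}\label{l:pot}
After adding a constant to $\beta$, we have $\chi=\beta$ on $\D\Omega_0$, and $\phi_j(\cdot,t_j)-\beta\to0$ in measure on $\Omega^j_{t_j}$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\R)$ and $\xi\in C_c^\infty(\R^d;\R^d)$, and let $b$ be a mollification of $\beta$. For $F(\phi,x)=g(\phi-b(x))\xi(x)$, put
\[
J(t)=\int_{\D\Omega_t}F\cdot\nu=\int F_\phi\cdot v+\dive_xF=\int g'(\phi-b)(v-\nabla b)\cdot\xi+g(\phi-b)\dive\xi .
\]
Add \eqref{e:P} with $\Xi=F_\phi$ to \eqref{e:M} with $W=\dive_xF$. The pressure terms cancel, and so
\[
|J'|\le C\int\bigl(|v|+e+\one_{\{|\phi|\le C\}}e|v|\bigr).
\]
By \eqref{e:mor} and the Cauchy--Schwarz inequality, $|J(t)-J(0)|\le C\sqrt t$, with $C$ independent of $j$.

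Let $\bar g$ be any weak-$\star$ limit point of $\one_{\Omega^j_{t_j}}g(\phi_j(\cdot,t_j)-\beta)$. Take $t=t_j$ and let $j\to\infty$, using \eqref{e:strong}. Then let $b\to\beta$ uniformly, with $\nabla b\to\nabla\beta$ in $L^2$. This gives
\[
\int_{\Omega_0}\bar g\,\dive\xi=\int_{\D\Omega_0}g(\chi-\beta)\,\xi\cdot\nu\qquad\text{for all }\xi .
\]
As $\Omega_0$ is connected, $\bar g$ is constant in $\Omega_0$, and this constant equals $g(\chi-\beta)$ almost everywhere on $\D\Omega_0$. Since $g$ is arbitrary, $\chi-\beta$ is constant on $\D\Omega_0$. We normalize that constant to be zero. Then $\bar g=g(0)$ for every $g$ and every limit point, which is the asserted convergence in measure.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}
The function $U=\chi-\beta$ belongs to $H^1_0(\Omega_0)\cap C(\overline{\Omega_0})$, and it is superharmonic and nonzero. So $\max U=4\mu$ for some $\mu>0$. Choose $\zeta\in C_c^\infty(\Omega_0)$ equal to $1$ near $\{U\ge\mu\}$. In the fluid over $\supp\zeta$, define
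\[
u=\phi-\phi_0,\qquad w=\nabla u,\qquad\tilde e=\tfrac12|w|^2,\qquad\sigma=(u+2\mu)_- .
\]
There $\phi_0$ is bounded in $C^2$ uniformly in $j$, and
\[
\dive w=0,\qquad D_tu=\tilde e-p-\tfrac12|\nabla\phi_0|^2,\qquad D_tw=-\nabla p-\nabla^2\phi_0\,v .
\]
At $t=0$ we have $\sigma=0$. At $t=t_j$, by \eqref{e:strong} and Lemma~\ref{l:pot},
\begin{equation}\label{e:limit}
\sigma\to(U-2\mu)_+,\qquad w\to-\nabla U\qquad\text{in measure on }\supp\zeta .
\end{equation}

Let $n=\max(d,3)$, $\eta=1/n$ and $\Gamma(\sigma)=1-(1+\sigma^2)^{-\eta/2}$. The functions $\Gamma$ and $\Gamma'$ are bounded, $\Gamma'(0)=0$, and $\Gamma^2/\Gamma'\le C\sigma^{1+\eta}$ for $\sigma>0$. The computation that proves \eqref{e:E} now gives
\[
\frac d{dt}\int\zeta^2\Gamma\tilde e=\int(\tilde e+p)\bigl(-\zeta^2\Gamma'\tilde e+2\zeta\Gamma\,w\cdot\nabla\zeta\bigr)+O(1).
\]
Here $O(1)$ collects the terms containing derivatives of $\phi_0$; they are at most quadratic in $v$, and so are bounded by the energy. The term $2\zeta\Gamma\tilde e\,w\cdot\nabla\zeta$ is bounded where $|v|\le1$, and elsewhere $\tilde e\le Ce$. Young's inequality therefore yields
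\begin{equation}\label{e:cacc}
\int\zeta^2\Gamma(\sigma)\tilde e\,\Big|_{t=t_j}\le Ct_j+C\int_0^{t_j}\!\!\int|\nabla\zeta|^2\sigma^{1+\eta}\,q .
\end{equation}

We claim that the right side tends to zero. We have $\sigma\le\phi_-+C$ and $1+\eta<\frac{n+2}{n-2}$. By Proposition~\ref{p:low}, summed over dyadic levels, the contribution of $\{\sigma>L\}$ tends to zero as $L\to\infty$, uniformly in $j$.

Now fix $L$. On $\{\sigma\le L\}$, the contribution of $e$ is at most $C_Lt_j$. For the contribution of $p$, choose a bounded nondecreasing $\Phi\in C^1[0,\infty)$ with bounded derivative, such that $\Phi(0)=0$ and $\Phi'(\sigma)=\sigma^{1+\eta}$ on $[0,L]$. Differentiating $\int|\nabla\zeta|^2\Phi(\sigma)$ along the flow gives
\[
\int_0^{t_j}\!\!\int|\nabla\zeta|^2\Phi'(\sigma)\,p\le\int|\nabla\zeta|^2\Phi(\sigma)\,\Big|_{t=t_j}+C_Lt_j .
\]
This tends to zero by \eqref{e:limit}, because $U<\mu$ on $\supp\nabla\zeta$. The claim is proved.

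By \eqref{e:limit}, \eqref{e:cacc} and Fatou's lemma,
\[
\int_{\Omega_0}\Gamma\bigl((U-2\mu)_+\bigr)\,|\nabla U|^2\,dx=0 .
\]
So $(U-2\mu)_+\in H^1_0(\Omega_0)$ has zero gradient and vanishes identically. This contradicts $\max U=4\mu$ and completes the proof.\qed

\section{Remaining questions}\label{s:end}

\emph{Higher dimensions.}
For $d\ge3$ we have produced unreachable targets only for convex sources. We do not know whether analogues of Theorems~\ref{t:dense} and~\ref{t:bound} hold there. Their proofs use the logarithmic capacity of points and the winding of planar trajectories.

\emph{Local surjectivity.}
The unreachable targets constructed here can be close to the source in Hausdorff or transport distance, but they are not $C^1$-close to it. It remains open whether smooth geodesics reach a full $C^\infty$-neighborhood of a given shape. That would be the analogue of the local covering theorem in \cite{EM}.

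\end{document}
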